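\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[The generalized Heine--Stieltjes theorem]
{A short proof of the generalized Heine--Stieltjes theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Br\"and\'en determined the polynomial solutions $(v,f)$ of $T(f)=vf$ for
non-degenerate differential operators $T$ that preserve real-rootedness. His
proof rests on the theory of multivariate stable polynomials and on an
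algebro-geometric count by B.~Shapiro. We give a short, self-contained proof
that needs neither. The first is replaced by a comparison of the sizes of
$T(e^{wz})$ and $T(e^{\bar wz})$, and the second by Lagrange interpolation and
the linear independence of eigenvectors.
\end{abstract}
\maketitle

\section{Introduction and Main Result}

The following question grew out of Lam\'e's work on ellipsoidal harmonics.

\begin{problem}\label{problem}
Given a linear operator $T$ on $\CC[z]$, for which polynomials $v$ and
$f\not\equiv0$ does $T(f)=vf$ hold?
\end{problem}

In a solution, $v$ is called a \emph{Van Vleck polynomial} and $f$ a
\emph{Stieltjes polynomial}. Heine \cite{Heine} counted the solutions for
generic operators of order two. Stieltjes \cite{St} and Van Vleck \cite{VV}
located their zeros in the following case, where $D=d/dz$.

\begin{theorem}[Heine--Stieltjes]\label{classical}
Let $\alpha_1<\dots<\alpha_d$ with $d\ge2$, let $\gamma_1,\dots,\gamma_d>0$,
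and put
\[
T=\prod_{j=1}^d(z-\alpha_j)\cdot
\Big(D^2+\sum_{j=1}^d\frac{\gamma_j}{z-\alpha_j}\,D\Big).
\]
For $n\ge2$, Problem~\ref{problem} has exactly $\binom{n+d-2}{n}$ solutions with
$f$ monic of degree $n$. In each of them $v$ determines $f$, and both
polynomials have only simple zeros, all in $(\alpha_1,\alpha_d)$.
\end{theorem}

Call a nonzero real polynomial \emph{hyperbolic} if it has no non-real zeros. An
operator \emph{preserves hyperbolicity} if it sends each hyperbolic polynomial
to a hyperbolic polynomial or to zero. We consider operators
\begin{equation}\label{op}
T=\sum_{k=M}^NQ_k(z)D^k,\qquad Q_k\in\RR[z],\quad Q_MQ_N\not\equiv0,\quad N\ge1,
\end{equation}
and set $Q_k=0$ for all other $k$. Such a $T$ is \emph{non-degenerate of Fuchs
index $r$} if $\deg Q_k\le k+r$ for all $k$, with equality for $k=N$.

Write $[m]=\{1,\dots,m\}$, and let $I(h)$ be the convex hull of the zeros of
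$h$. Suppose that $v$ and $f$ are hyperbolic of degrees $r$ and $n$, and list
the zeros of $vf$ as $\beta_1\le\dots\le\beta_{n+r}$. We say that $(v,f)$ has
\emph{zero pattern} $S\subseteq[n+r]$ if the zeros of $v$, with multiplicities,
are the $\beta_i$ with $i\in S$, so that those of $f$ are the remaining ones.

The next theorem was conjectured by Shapiro (see \cite{Sh}) and proved by
Br\"and\'en \cite[Theorem~1.3]{Br}.

\begin{theorem}[Br\"and\'en]\label{main}
Let $T$ in \eqref{op} preserve hyperbolicity and be non-degenerate of Fuchs
index $r\ge0$. Let $n\ge0$ be such that $Q_0,\dots,Q_n$ have no common real
zero, and put $I=I(Q_{\min(n,N)})$.
\begin{enumerate}
\item For each $v\not\equiv0$ at most one monic polynomial $f$ satisfies
$T(f)=vf$.
\item Problem~\ref{problem} has exactly $\binom{n+r}{r}$ solutions
$(v,f)\in\CC[z]^2$ with $f$ monic of degree $n$. They consist of hyperbolic
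polynomials, and each $r$-element subset of $[n+r]$ is the zero pattern of
exactly one of them.
\item In each of these solutions $v$ and $f$ are coprime, and their zeros lie
in $I$.
\item If $Q_1,\dots,Q_n$ have no common real zero, then these zeros are simple
and lie in the interior of $I$.
\end{enumerate}
\end{theorem}

\begin{remark}
The conditions $N\ge1$ and $v\not\equiv0$ are tacit in \cite[Theorem~1.3]{Br};
compare \cite[Lemma~3.2]{Br}. Both are needed. If $N=0$, the hypotheses make $T$
a multiple of the identity. If $v\equiv0$, the solutions are the nonzero
polynomials of degree less than $M$, by \eqref{lambda} below, so (1) extends to
this case exactly when $M\le1$.
\end{remark}

We keep Br\"and\'en's plan, which is to produce one solution for each zero
pattern as a fixed point and to show that there is no room for more. To carry it
out, \cite{Br} imports the Borcea--Br\"and\'en classifications of hyperbolicity
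preservers and of multivariate multiplier sequences \cite{BB}, the theorem that
supports of stable polynomials are jump systems \cite{Br07}, the same-phase
theorem for homogeneous stable polynomials \cite{COSW}, the theorems of
Hermite--Biehler and Obreschkoff, and Shapiro's extension of Heine's count
\cite{Sh}.

None of these results is used here. Their place is taken by
Proposition~\ref{symbol}, where non-degeneracy lets us read off what we need
from the action of $T$ on exponentials, and by Proposition~\ref{count}, which is
linear algebra. Each has a proof of about ten lines. Apart from the continuity
of the zeros of a monic polynomial, we quote only three textbook theorems.
\begin{itemize}
\item \emph{Hurwitz:} a locally uniform limit of holomorphic functions on a
domain in $\CC$, each zero-free or identically zero, is zero-free or identically
zero.
\item \emph{Gauss--Lucas:} $I(p')\subseteq I(p)$ for every nonconstant
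$p\in\CC[z]$.
\item \emph{Brouwer:} a continuous map of a nonempty compact convex subset of
$\RR^n$ into itself has a fixed point.
\end{itemize}
Section~\ref{remarks} shows how to avoid the last of these as well.

\section{Properties of Non-degenerate Preservers}\label{properties}

From now on $T$ is as in Theorem~\ref{main}. Changing the sign of $T$ if
necessary, we assume that $Q_N$ has positive leading coefficient. Let $\HH$ be
the open upper half-plane, and let $\ord_\theta h$ be the order of vanishing of
$h$ at $\theta$, with $\ord_\theta0=\infty$. The \emph{symbol} of $T$ is
\[
G(z,w)=e^{-wz}\,T(e^{wz})=\sum_{k=M}^NQ_k(z)w^k.
\]
By non-degeneracy, $G(\cdot,w)$ has degree exactly $N+r$ for every $w\neq0$.

The following statement is a special case of \cite[Theorem~1.3]{BB}. We prove it
directly. The device of comparing an entire function with its reflection in the
real axis is classical, see \cite[Chapters~VII and~IX]{Le}.

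\begin{proposition}\label{symbol}
If $\Im z>0>\Im w$, then $G(z,w)\ne0$.
\end{proposition}

\begin{proof}
Fix $w$ with $\Im w<0$, and put $E(z)=G(z,w)e^{wz}$ and
$E^*(z)=G(z,\bar w)e^{\bar wz}$. Since $G(\cdot,w)\not\equiv0$,
\begin{equation}\label{growth}
|E(iy)|\to\infty\quad\text{and}\quad E^*(iy)\to0\qquad\text{as }y\to+\infty.
\end{equation}
For $|c|=1$ the real polynomial $h_m=c(1+wz/m)^m+\bar c(1+\bar wz/m)^m$ is
hyperbolic, because $|1+wz/m|^2-|1+\bar wz/m|^2=-4\Im w\Im z/m$ vanishes only
for real $z$. As $m\to\infty$ we have $T(h_m)\to cE+\bar cE^*$ locally
uniformly. By \eqref{growth} the limit is not identically zero, so by Hurwitz'
theorem it has no zero in $\HH$. Since this holds whenever $|c|=1$, we have
$|E|\ne|E^*|$ at every point of $\HH$. By \eqref{growth} and connectedness,
$|E|>|E^*|\ge0$ throughout $\HH$.
\end{proof}

\begin{corollary}\label{frozen}
For $z\in\HH$, the polynomial $w\mapsto w^{-M}G(z,w)$ has degree $N-M$ and all
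its zeros lie in $\HH$. For $\theta\in\RR$, the polynomial $G(\theta,\cdot)$ is
hyperbolic or zero.
\end{corollary}

\begin{proof}
Put $P(z,w)=w^{-M}G(z,w)$. If $w$ is real, then $P(\cdot,w)$ is not identically
zero, as it equals $Q_M$ or has degree $N+r$. It is the limit of
$P(\cdot,w-i\varepsilon)$ as $\varepsilon\downarrow0$, so it has no zero in
$\HH$, by Proposition~\ref{symbol} and Hurwitz' theorem. The same goes for
$Q_N=\lim_{y\to+\infty}(-iy)^{-N}G(\cdot,-iy)$. This gives the first claim.
Likewise the real polynomial
$G(\theta,\cdot)=\lim_{\varepsilon\downarrow0}G(\theta+i\varepsilon,\cdot)$
is identically zero or has no zero in the open lower half-plane.
\end{proof}

We shall use a standard fact about rational functions.

\begin{lemma}\label{pick}
Let $R\not\equiv0$ be a real rational function that has no pole in $\HH$ and
satisfies $\Im R\le0$ there. Then its real zeros and poles are simple, and its
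residues at these poles are positive.
\end{lemma}

\begin{proof}
Let $R(z)\sim c(z-\theta)^k$ as $z\to\theta\in\RR$, where $c\ne0$ is real.
Approaching $\theta$ along rays in $\HH$ gives $c\sin k\varphi\le0$ for
$0<\varphi<\pi$. Hence $|k|\le1$, and $c>0$ if $k=-1$.
\end{proof}

Next we show that any two consecutive coefficients of $T$ are related as in
Theorem~\ref{classical}.

\begin{lemma}\label{coefficients}
For $M\le k\le N$, the polynomial $Q_k$ is hyperbolic of degree $k+r$ and has
leading coefficient $a_k>0$. Moreover, $I(Q_M)\subseteq\dots\subseteq I(Q_N)$.
\end{lemma}

\begin{proof}
Fix $z\in\HH$ and let $p(w)=w^{-M}G(z,w)$. For $0\le j\le N-M$, the zeros $w_l$
of $p^{(j)}$ lie in $\HH$, by Corollary~\ref{frozen} and the Gauss--Lucas
theorem. Thus $j!\,Q_{M+j}(z)=p^{(j)}(0)\ne0$, so $Q_{M+j}$ is hyperbolic. If
$j<N-M$, then also
\[
(j+1)\frac{Q_{M+j+1}(z)}{Q_{M+j}(z)}=\frac{p^{(j+1)}(0)}{p^{(j)}(0)}
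=-\sum_l\frac1{w_l}\in\HH .
\]
Hence Lemma~\ref{pick} applies to $Q_k/Q_{k+1}$ for $M\le k<N$.

Now use downward induction on $k$. If $\deg Q_{k+1}=k+1+r$, then $Q_k/Q_{k+1}$
vanishes at infinity, and so it is a nonempty sum
\[
\frac{Q_k(z)}{Q_{k+1}(z)}=\sum_l\frac{\gamma_l}{z-x_l},
\qquad \gamma_l>0,\quad Q_{k+1}(x_l)=0.
\]
Therefore $\deg Q_k=k+r$, $a_k=a_{k+1}\sum_l\gamma_l>0$, and $Q_k$ has no real
zero outside $I(Q_{k+1})$.
\end{proof}

Thus $T$ annihilates the polynomials of degree less than $M$, while for monic
$f\in\CC[z]$ of degree $m\ge M$,
\begin{equation}\label{lambda}
T(f)=\lambda_mz^{m+r}+\text{lower terms},\qquad
\lambda_m=\sum_{k=M}^Na_k\,k!\binom mk>0.
\end{equation}
Each term of this sum is nondecreasing in $m$, and the term with $k=\max(M,1)$
is strictly increasing. Hence $\lambda_M<\lambda_{M+1}<\cdots$.

The last lemma of this section is \cite[Proposition~2.11]{Br}. We follow
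Br\"and\'en's idea of freezing the coefficients of $T$ at $\theta$, with
Lemma~\ref{pick} in place of the theory of interlacing.

\begin{lemma}\label{multiple}
Let $f$ be hyperbolic and $\theta\in\RR$. Suppose that $Q_k(\theta)\ne0$ for
some $k\le\deg f$, and let $t=\max\{k:Q_k(\theta)\ne0\}$. If
$d=\ord_\theta T(f)\ge2$, then $\ord_\theta f\ge d+t$.
\end{lemma}

\begin{proof}
Let $h$ be hyperbolic with zeros $x_l$, and let $c\in\RR$. Unless $h$ is
constant, $(h'-ch)/h=-c+\sum_l1/(z-x_l)$ has negative imaginary part on $\HH$.
So $h'-ch$ is always hyperbolic or zero. We note two consequences.

(a) \emph{If $h'-ch$ has finite order $m\ge2$ at $\theta$, then
$\ord_\theta h=m+1$.} Indeed, Lemma~\ref{pick} applied to $(h'-ch)/h$ forces
$h(\theta)=0$, and then $m=\ord_\theta h-1$.

(b) \emph{$\ord_\theta T(h')\ge\ord_\theta T(h)-1$.} We may assume that
$T(h')\not\equiv0$, and then $T(h)\not\equiv0$ by \eqref{lambda}. Since
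$T(h')-cT(h)$ is hyperbolic or zero for all real $c$, the function
$R=T(h')/T(h)$ is constant or takes no real value in $\HH$. In either case
Lemma~\ref{pick} applies to $R$ or to $-R$, so $R$ has at most a simple pole
at $\theta$.

Now let $g=G(\theta,D)f=\sum_kQ_k(\theta)f^{(k)}$, which is nonzero by
hypothesis. By (b), $g^{(j)}(\theta)=T(f^{(j)})(\theta)=0$ for $j<d$, so
$\ord_\theta g\ge d\ge2$. By Corollary~\ref{frozen}, $G(\theta,D)$ is a nonzero
constant times a product of $t$ factors $D-c$ with $c$ real. Applying (a) to
each factor in turn gives $\ord_\theta f=\ord_\theta g+t$.
\end{proof}

\section{Proof of the Main Result}

We begin with the upper bound of Heine and Shapiro \cite{Heine,Sh}, in a form
valid for every linear operator. The products $f(x_1)\cdots f(x_r)$ in the proof
are the classical Lam\'e products. They satisfy orthogonality relations in the
setting of Theorem~\ref{classical} (see \cite{FW}), and Alsubaie used the same
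symmetric tensors to solve rectangular multiparameter eigenvalue problems (see
\cite[Section~3.1]{HKP}). Lagrange's formula lets us use them with no
self-adjointness or genericity assumption.

\begin{proposition}\label{count}
Let $U$ be a linear operator on $\CC[z]$, and let $n,r\ge0$. There are at most
$\binom{n+r}{r}$ polynomials $u$ of degree less than $r$ such that $U(f)=uf$ for
some $f\not\equiv0$ of degree at most $n$.
\end{proposition}

\begin{proof}
If $r=0$, then $u=0$, so let $r\ge1$. Take distinct such polynomials
$u_1,\dots,u_K$, with corresponding $f_1,\dots,f_K$, and choose $s\in\CC$ so
that the numbers $u_i(s)$ are distinct. Define a $\CC$-linear map
$L:\CC[x_1,\dots,x_r]\to\CC(x_1,\dots,x_r)$ by
\[
L=\sum_{j=1}^r\Big(\prod_{l\ne j}\frac{s-x_l}{x_j-x_l}\Big)U_j,
\]
where $U_j$ is $U$ acting on the variable $x_j$. The product
$F_i=f_i(x_1)\cdots f_i(x_r)$ satisfies $U_jF_i=u_i(x_j)F_i$, so Lagrange's
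interpolation formula gives $LF_i=u_i(s)F_i$. As eigenvectors with distinct
eigenvalues, $F_1,\dots,F_K$ are linearly independent. They are symmetric
polynomials of degree at most $n$ in each of $r$ variables, and the space of
such polynomials has dimension $\binom{n+r}{r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $T(f)=vf\not\equiv0$, then $\deg f\ge M$, and by \eqref{lambda} the leading
term of $v$ is $\lambda_{\deg f}\,z^r$. So $v$ determines $\deg f$. The
difference of two distinct monic solutions would be a solution of smaller
degree, and (1) follows.

The hypothesis on $n$ gives $n\ge M$. If $n=0$, then $Q_0$ is hyperbolic and has
no real zero, so it is constant, $r=0$, and the only solution is $(Q_0,1)$. We
therefore let $n\ge1$. Then $I$ is a nonempty compact interval by
Lemma~\ref{coefficients}.

\emph{Existence.} For $x\in I^n$ let $f=\prod_j(z-x_j)$. By
Lemma~\ref{coefficients}, every term of
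\begin{equation}\label{terms}
T(f)=\sum_{k=M}^{\min(n,N)}Q_kf^{(k)}
\end{equation}
has degree $n+r$, a positive leading coefficient, and all its zeros in $I$. At a
real point outside $I$ the terms are thus nonzero and of the same sign. Hence
the zeros $\beta_1(x)\le\dots\le\beta_{n+r}(x)$ of the hyperbolic polynomial
$T(f)$ lie in $I$. For each $r$-element set $S\subseteq[n+r]$, the continuous
map $x\mapsto(\beta_i(x))_{i\notin S}$ of $I^n$ into itself has a fixed point,
by Brouwer's theorem. At this point $T(f)=vf$ with
$v=\lambda_n\prod_{i\in S}(z-\beta_i)$. This is a solution with zero pattern $S$
and with all zeros in $I$.

\emph{Coprimality.} Let $(v,f)$ be such a solution, and let $\theta$ be a
multiple zero of $vf$. Lemma~\ref{multiple} gives
$\ord_\theta f\ge\ord_\theta v+\ord_\theta f+t$. Hence $\ord_\theta v=t=0$, that
is,
\begin{equation}\label{double}
v(\theta)\ne0\qquad\text{and}\qquad Q_k(\theta)=0\ \text{ for all }k\ge1.
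\end{equation}
In particular, $v$ and $f$ have no common zero.

\emph{Completeness.} By coprimality the pair $(v,f)$ has only one zero pattern,
namely $\{i:v(\beta_i)=0\}$. So we have found $\binom{n+r}{r}$ distinct
solutions. On the other hand, any solution with $f$ monic of degree $n$ has
$v=\lambda_nz^r+u$ with $\deg u<r$, and by (1) it is determined by $u$.
Proposition~\ref{count} with $U=T-\lambda_nz^r$ shows that there are no further
solutions. This proves (2) and (3).

\emph{Simple interior zeros.} Assume the hypothesis of (4). By \eqref{double},
$vf$ has no multiple zero. Let $a$ be an endpoint of $I$, and choose $k\in[n]$
with $Q_k(a)\ne0$. Since $f$ has $n$ simple zeros in $I$, Rolle's theorem gives
$f^{(k)}(a)\ne0$. So one term of \eqref{terms} is nonzero at $a$, and by
continuity no two terms have opposite signs there. Hence
$v(a)f(a)=T(f)(a)\ne0$, which proves (4).
\end{proof}

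\section{Further Remarks}\label{remarks}

Br\"and\'en also obtains the solutions by a monotone iteration
\cite[Theorem~1.5]{Br}. In the setting above its monotonicity follows from
Lemma~\ref{pick}, so Brouwer's theorem is only a convenience. Let $n\ge1$. Then
$n>M$, since otherwise a zero of $Q_M$ would be common to $Q_0,\dots,Q_n$. If
$h$ is monic and hyperbolic of degree $n-1$, then $T(h)$ and all the polynomials
$T((z-s)h)$ with $s\in\RR$ are hyperbolic. Thus $R=T(h)/T(zh)$ takes no real
value in $\HH$. Since $R\sim\lambda_{n-1}/(\lambda_nz)$ at infinity, $\Im R<0$
on $\HH$, and so $R=\sum_l\gamma_l/(z-\xi_l)$ with $\gamma_l>0$ and $\xi_l$
real. Hence $1/R$ increases from $-\infty$ to $\infty$ on each component of its
real domain. The zeros of $T((z-s)h)$ are those of $\gcd(T(h),T(zh))$ together
with the solutions of $1/R=s$, so they are nondecreasing in $s$. The map
$x\mapsto(\beta_i(x))_{i\notin S}$ therefore preserves the coordinatewise order
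on $I^n$, and its iterates, started at the least element, increase to a fixed
point.

At the end of \cite{Br} it is asked whether the solution with a given zero
pattern remains unique for preservers of infinite order.
Proposition~\ref{count} puts no restriction on the order. In an extension along
the present lines, it is the results of Section~\ref{properties} that would need
substitutes.

\end{document}
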